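\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\newcommand{\SER}{\mathsf{SER}}\newcommand{\SI}{\mathsf{SI}}
\newcommand{\PC}{\mathsf{PC}}\newcommand{\PSI}{\mathsf{PSI}}
\newcommand{\CC}{\mathsf{CC}}\newcommand{\RA}{\mathsf{RA}}
\newcommand{\PO}{\mathsf{PO}}\newcommand{\WR}{\mathsf{WR}}
\newcommand{\WW}{\mathsf{WW}}\newcommand{\RW}{\mathsf{RW}}
\newcommand{\DEP}{\mathsf{DEP}}\newcommand{\src}{\mathrm{src}}
\newcommand{\isu}{\mathsf{isu}}\newcommand{\com}{\mathsf{com}}
\newcommand{\rs}{\mathit{rs}}\newcommand{\ws}{\mathit{ws}}
\newcommand{\f}[1]{\mathit{#1}}\newcommand{\kw}[1]{\textbf{#1}}
\newcommand{\ins}[1]{\llbracket #1\rrbracket}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\begin{document}
\title{Checking Robustness Against\\ Regular Consistency Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Checking Robustness Against Regular Consistency Models}
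\institute{}
\maketitle

\begin{abstract}
A transactional program is \emph{robust} against a weak consistency model when that model gives it no behaviors beyond those it has under a stronger one. Beillahi, Bouajjani and Enea showed that robustness against snapshot isolation, relative to serializability, reduces in polynomial time to state reachability over a sequentially consistent memory. A few other pairs of transactional models have since been treated, each by its own argument.

We give one polynomial-time reduction for every weak model whose forbidden dependency cycles form a regular language. The stronger model may be serializability, snapshot isolation or prefix consistency, and neither the data nor the number of processes need be bounded. In particular, robustness of finite-state programs against parallel snapshot isolation is PSPACE-complete, and EXPSPACE-complete for unboundedly many processes. We also study how much of the order between writes can be ignored. If only the last write to each variable is observed, the reduction remains exact for snapshot isolation. If the order is ignored altogether, robustness becomes undecidable, already for two finite-state processes.
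\end{abstract}

\section{Introduction}

Database programs are easiest to reason about under \emph{serializability} ($\SER$), where transactions appear to run one at a time. Since this guarantee is expensive, many systems offer less. Snapshot isolation ($\SI$)~\cite{berenson} lets transactions overlap if they write to different variables. Replicated systems go further, with parallel snapshot isolation ($\PSI$)~\cite{sovran}, prefix consistency ($\PC$), causal consistency ($\CC$) and read atomicity ($\RA$)~\cite{cbg}. A developer who replaces a model $S$ by a weaker model $W$ needs to know whether the program acquires new behaviors. If it does not, it is \emph{robust against $W$ relative to $S$}. We call $S$ the \emph{baseline}.

Beillahi, Bouajjani and Enea~\cite{bbe19} reduced this question for $(W,S)=(\SI,\SER)$ to reachability under sequential consistency (SC). They later did the same for causal consistency relative to $\SER$~\cite{bbecc}, and for the pairs among $\CC$, $\PC$ and $\SI$~\cite{bbe21}. Each reduction rests on a description of the minimal anomalies of one pair of models. For memory models without transactions, Conrado et al.~\cite{meta} recently proved a uniform PSPACE bound. It concerns finite data, a given set of threads and the baseline SC, and it covers $\PSI$ only for transactions with a single access.

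Our first contribution is a polynomial-time reduction to SC reachability that takes the weak model as an input (Theorem~\ref{th:main}). The model is given by a finite automaton that recognizes its forbidden dependency cycles, and the baseline is $\SER$, $\SI$ or $\PC$. The reduction applies to arbitrary data domains and does not depend on the number of processes. It contains the main theorem of~\cite{bbe19} and the reductions of~\cite{bbe21} as special cases. To our knowledge, it gives the first sound and complete reductions for $\PSI$ with general transactions, relative to either $\SER$ or $\SI$, and for $\RA$. We derive tight complexity bounds, and we show that neither $\PSI$ nor $\CC$ can be added to the list of baselines.

These results compare behaviors as \emph{traces}, which record the order of the writes to each variable. A program need not observe that order, so coarser comparisons have been proposed~\cite{view,mso}. Our second contribution settles their decidability for $\SI$. \emph{View robustness} retains only the last write to each variable. It coincides with robustness for every regular model without lost updates (Theorem~\ref{th:view}), so our reduction applies to it. \emph{Reads-from robustness} forgets the last writes too. It is undecidable for each of $\SI$, $\PSI$, $\PC$, $\CC$ and $\RA$ (Theorem~\ref{th:rf}). The same construction proves undecidability for TSO and release/acquire in the setting of~\cite{mso}, where this notion was introduced.

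\section{Overview}

\begin{figure}[t]
\centering\small
$t_1$: [\texttt{x:=1}] $\parallel$ $t_2$: [\texttt{y:=1}] $\parallel$
$t_3$: [\texttt{a:=x; b:=y}] $\parallel$ $t_4$: [\texttt{c:=x; d:=y}]\\[1mm]
(a) Long Fork.\\[3mm]
$t_1$: [\texttt{a:=x; y:=1}] $\parallel$ $t_2$: [\texttt{x:=1; z:=1}] $\parallel$
$t_3$: [\texttt{z:=2; b:=y}]\\[1mm]
(b) A cycle through writes that nobody reads, adapted from~\cite{bbe19}.
\caption{Two programs. The shared variables \texttt{x}, \texttt{y}, \texttt{z} are initially $0$.}
\label{fig:ex}
\end{figure}

Under $\PSI$, the program in Figure~\ref{fig:ex}(a) can end with $\mathtt a=\mathtt d=1$ and $\mathtt b=\mathtt c=0$. Under $\SI$ it cannot. We use this anomaly to explain the reduction.

\head{One stale transaction.}
The reduction of~\cite{bbe19} delays the commit of one transaction, which still reads all its values at one instant. That is not enough here. The transactions $t_1,t_3,t_2$ can run serially, but at no point of that run does the memory hold the values seen by $t_4$. We instead let one final transaction read each variable from a different point in the past. The instrumented program \emph{freezes} a copy of \texttt{x} before $t_1$ overwrites it, and later gives that copy to $t_4$. Every non-robust program has a violation of this form: a baseline execution followed by one stale transaction $t$.

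\head{Certifying consistency.}
We must also check that the weak model allows the result, that is, that \emph{no} forbidden cycle passes through $t$. Such a cycle may visit any number of processes. When baseline transactions overlap, it may also move backwards in the commit order, so its absence cannot be checked by simply propagating information at commits. We therefore let each transaction guess a set of automaton states that contains all those reached along paths from $t$. The guesses are checked edge by edge, using only data attached to the running process and to the variables it accesses.

\head{Forgetting the order of writes.}
The program in Figure~\ref{fig:ex}(b) is not robust against $\SI$, because $t_2$ and then $t_3$ can run while $t_1$ is pending. Yet the serial order $t_3,t_1,t_2$ explains the same reads. It only reverses the writes to \texttt{z}. In general, such an explanation may need to realign two processes over an unbounded distance. We build programs where an alignment exists exactly when the processes fail to describe a halting computation.

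\section{Programs}

We use the language of~\cite{bbe19}. A program consists of processes that share a finite set $\mathbb V$ of variables, with values in a possibly infinite domain $\mathbb D$. A process has registers and labeled instructions: reads, writes, register assignments, \texttt{assume} statements and non-deterministic jumps. Instructions are grouped into transactions by \texttt{begin} and \texttt{commit}. Loops may occur inside and around transactions. Each \texttt{begin} carries a \emph{type} from a finite set $K$, such as a requested isolation level.

A transaction works on a private copy of the variables. If its first access to $x$ is a read, it \emph{fetches} a value from the database. All its later reads of $x$ use the copy. A completed transaction $u$ thus has a type $\kappa(u)$, a set $\rs(u)$ of fetched variables and a set $\ws(u)$ of written variables, together with the values fetched and the last values written. A transaction that blocks on an \texttt{assume} never commits and is not part of any behavior.

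A program is \emph{finite-state} if $\mathbb D$ is finite and listed in the input, and expressions can be evaluated in polynomial time. A \emph{parameterized} program stands for all instances with any number of copies of each process. It is robust if all instances are, and it reaches an error if some instance does. \emph{SC reachability} asks whether an error state is reachable when transactions run atomically on a single memory.

\section{Robustness Against Regular Models}\label{sec:rob}

\head{Traces.}
A \emph{trace} $G$ of a program $P$ consists of:
\begin{itemize}
\item for each process, a finite sequence of transactions that it can complete from its initial state, given the values they fetch;
\item for each variable $x$, a total order $<_x$ on the transactions that write $x$, extended with a least element $\f{init}$ that supplies the initial value;
\item for each $u$ and $x\in\rs(u)$, a \emph{source} $\src(u,x)$, which is $\f{init}$ or a writer of $x$, and whose value for $x$ is the one that $u$ fetches.
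\end{itemize}
These data define four relations between transactions. We have $u\,\PO\,v$ if $u$ precedes $v$ in the same process, and $u\,\WR\,v$ if $u=\src(v,x)$ for some $x$. We have $u\,\WW\,v$ if $u<_xv$ for some $x$, and $u\,\RW\,v$ if $u\ne v$ and $\src(u,x)<_xv$ for some $x$. As is usual for transactions~\cite{adya,cbg}, we require $\DEP=\PO\cup\WR\cup\WW$ to be acyclic in every trace.

\head{Regular models.}
A walk $u_0\,a_0\,u_1\cdots a_{k-1}\,u_k$ along these relations \emph{spells} the word $(\kappa(u_0),a_0)\cdots(\kappa(u_{k-1}),a_{k-1})$. It may repeat transactions, and it is \emph{closed} if $k\ge1$ and $u_k=u_0$. A \emph{regular model} $W$ is given by a non-deterministic finite automaton over $K\times\{\PO,\WR,\WW,\RW\}$ that rejects the empty word. A closed walk is \emph{forbidden} if it spells an accepted word. A trace is \emph{$W$-consistent}, or a \emph{$W$-trace}, if it has no forbidden walk.

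The standard models have such descriptions in terms of dependency cycles~\cite{adya,cg,cgy,be}, which we take as definitions. Types play no role in them, $\DEP$ abbreviates $\PO+\WR+\WW$, and $?$ marks an optional letter.
\[
\begin{array}{l@{\quad}l@{\qquad}l@{\quad}l}
\SER: & (\DEP+\RW)^+ & \PSI: & \DEP^+\cdot\RW\\
\SI: & (\DEP\cdot\RW^?)^+ & \CC: & (\PO+\WR)^+\cdot\RW\\
\PC: & ((\PO+\WR)\cdot\RW^?+\WW)^+ & \RA: & (\PO+\WR)\cdot\RW
\end{array}
\]
Here $\CC$ is the variant known as causal convergence. Types allow mixed models. For example, restricting the last letter of the $\CC$ expression to one type gives causal reads to the transactions of that type only.

We write $S\subseteq W$ if every $S$-trace is a $W$-trace. Thus $\SER\subseteq\SI\subseteq\PC\subseteq\CC\subseteq\RA$ and $\SI\subseteq\PSI\subseteq\CC$. A model \emph{excludes lost updates} if none of its traces contains $u\,\RW\,v\,\WW\,u$. Both $\SI$ and $\PSI$ do.

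\begin{definition}
Let $S\subseteq W$. A program is \emph{robust against $W$ relative to $S$} if all its $W$-traces are $S$-consistent. When $S$ is not mentioned, it is $\SER$.
\end{definition}

\head{Schedules.}
The three baselines also have an operational description. A \emph{$\PC$-schedule} of $G$ is a total order on events $\isu(u)$ and $\com(u)$, the issue and the commit of each transaction $u$, such that:
\begin{itemize}
\item each process issues and commits its transactions one after the other;
\item the writers of $x$ commit in the order $<_x$;
\item $\src(u,x)$ is the last writer of $x$ to commit before $\isu(u)$, or $\f{init}$ if there is none.
\end{itemize}
It is an \emph{$\SI$-schedule} if no two writers of the same variable overlap. It is a \emph{$\SER$-schedule} if each issue is immediately followed by its commit.

The \emph{event graph} $G_S$ has the edges $\isu(u)\to\com(u)$, the edges $\com(u)\to\isu(v)$ for $u\,(\PO\cup\WR)\,v$, and the edges $\isu(u)\to\com(v)$ for $u\,\RW\,v$. For $u\,\WW\,v$ it has an edge from $\com(u)$, which leads to $\isu(v)$ if $S=\SI$ and to $\com(v)$ otherwise. If $S=\SER$, each edge $\isu(u)\to\com(u)$ is contracted to one vertex, which stands for two adjacent events. The next lemma is essentially known~\cite{cg,bbe21}.

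\begin{lemma}\label{lem:sched}
Let $S\in\{\SER,\SI,\PC\}$. The $S$-schedules of $G$ are the topological orders of $G_S$, and $G$ is $S$-consistent iff $G_S$ is acyclic.
\end{lemma}

\section{Reducing Robustness to SC Reachability}\label{sec:red}

Fix $S\in\{\SER,\SI,\PC\}$ and a regular model $W\supseteq S$. Let the automaton of $W$ have states $Q$, initial states $I$ and final states $F$. Let $\delta(X,\kappa,a)$ be the set of successors of $X\subseteq Q$ under the letter $(\kappa,a)$. We may assume that its language is closed under cyclic shifts, since taking that closure leaves the model unchanged and needs only $O(|Q|^2)$ states.

A \emph{certificate} for a transaction $t$ of a trace is a map $\lambda$ from transactions to subsets of $Q$ such that $I\subseteq\lambda(t)$, $\lambda(t)\cap F=\emptyset$, and
\begin{equation}\label{eq:cert}
\delta(\lambda(u),\kappa(u),a)\subseteq\lambda(v)\quad\text{for every edge }u\,a\,v.
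\end{equation}

\begin{lemma}\label{lem:wit}
$P$ is not robust against $W$ relative to $S$ iff it has a trace $G$ with a transaction $t$ such that:
\begin{enumerate}
\item[(a)] no $\DEP$ edge leaves $t$;
\item[(b)] the trace $G-t$, obtained by deleting $t$, is $S$-consistent;
\item[(c)] $G_S$ has a cycle through $\isu(t)$;
\item[(d)] $t$ has a certificate.
\end{enumerate}
\end{lemma}

The instrumented program $\ins P$ searches for such a pair $(G,t)$. Borrowing the terms of~\cite{bdm,bbe19}, we say that the \emph{attacker} runs $t$ and that \emph{helpers} run a schedule of $G-t$. An event of $G-t$ is \emph{marked} if it can be reached in $G_S$ from $\isu(t)$ by a path whose other vertices belong to $G-t$.

Each process $p$ and variable $x$ gets the fields below. An edge $u\,a\,v$ is said to \emph{carry} the left-hand side of~\eqref{eq:cert}, which does not depend on $v$.
\begin{center}\small
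\begin{tabular}{l@{\quad}p{9.3cm}}
$x.\f{val}$ & the current value of $x$\\
$p.\f{po}$ & the states carried by $\PO$ from committed transactions of $p$\\
$x.\f{wr}$ & the states carried by $\WR$ from the last committed writer of $x$\\
$x.\f{ww}$ & the states carried by $\WW$ from committed writers of $x$\\
$x.\f{rw}(q)$ & the number, capped at $2$, of issued transactions that fetch $x$ and from which $\RW$ carries $q$\\
$p.\f{hb}$, $x.\f{hw}$ & whether the last commit of $p$, resp.\ of a writer of $x$, is marked\\
$x.\f{hr}$ & whether some marked issue has fetched $x$\\
$x.\f{lock}$ & whether a pending transaction writes $x$ (used only for $\SI$)\\
$x.\f{old}$ & $\bot$, or a frozen copy of $(x.\f{val},x.\f{wr},x.\f{hw})$
\end{tabular}
\end{center}
Apart from $x.\f{val}$, these start as empty, zero, false or $\bot$. There are two more shared variables. The counter $\f{open}$ starts at $0$. The set $Y\subseteq Q$ is guessed once at the start, and bounds the states carried by the edges that leave $t$.

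Figure~\ref{fig:code} lists four routines, each of which runs atomically. A process alternates between \textsc{Issue} and \textsc{Commit}. When $S=\SER$, the two form a single atomic step. A process may call \textsc{Freeze} between any two steps, and may call \textsc{Attack} in place of an \textsc{Issue}.

\begin{figure}[t]
\footnotesize
\begin{tabular}{r@{\ \ }p{11.2cm}}
 & \textsc{Freeze}$(x)$\\
1 & \kw{assume} $x.\f{old}=\bot$; \ $x.\f{old}:=(x.\f{val},x.\f{wr},x.\f{hw})$; \ $\f{open}:=\f{open}+1$\\[2mm]
 & \textsc{Attack} \quad ($\hat x$ denotes $x.\f{old}$ if this is not $\bot$, and $x$ otherwise)\\
2 & run the next transaction privately, fetching $\hat x.\f{val}$ for $x$; obtain $\kappa,\rs,\ws$\\
3 & \kw{assume} $\f{open}=|\{x\in\rs: x.\f{old}\ne\bot\}|$\\
4 & $X:=I\cup p.\f{po}\cup\bigcup_{x\in\rs}\hat x.\f{wr}\cup\bigcup_{x\in\ws}\bigl(x.\f{ww}\cup\{q:x.\f{rw}(q)>0\}\bigr)$\\
5 & \kw{assume} $X\cap F=\emptyset$ and $\delta(X,\kappa,\RW)\subseteq Y$\\
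6 & $h:=p.\f{hb}\vee\bigvee_{x\in\rs}\hat x.\f{hw}\vee\bigvee_{x\in\ws}\bigl((S\ne\PC\wedge x.\f{hw})\vee(S=\SER\wedge x.\f{hr})\bigr)$\\
7 & \kw{assume} $h$; \ \kw{error}\\[2mm]
 & \textsc{Issue}\\
8 & run the next transaction privately, fetching $x.\f{val}$ for $x$; obtain $\kappa,\rs,\ws$\\
9 & guess $X\subseteq Q$; \ \kw{assume} $p.\f{po}\cup\bigcup_{x\in\rs}x.\f{wr}\subseteq X$\\
10 & $h:=p.\f{hb}\vee\bigvee_{x\in\rs}x.\f{hw}$\\
11 & \kw{if} $S=\SI$, \kw{for} $x\in\ws$: \{\kw{assume} $\neg x.\f{lock}$; \ $x.\f{lock}:=\f{true}$; \ $h:=h\vee x.\f{hw}$\}\\
12 & \kw{if} $S=\SER$: $h:=h\vee\f{over}$\\
13 & $d:=1$ if $h\wedge\bigvee_{x\in\rs}\neg x.\f{hr}$, and $d:=0$ otherwise; \ $\f{open}:=\f{open}+d$\\
14 & \kw{for} $x\in\rs$: \{$x.\f{hr}:=x.\f{hr}\vee h$;\newline
 \hspace*{4mm}\kw{for} $q\in\delta(X,\kappa,\RW)$: $x.\f{rw}(q):=\min(2,x.\f{rw}(q)+1)$\}\\[2mm]
 & \textsc{Commit}\\
15 & \kw{for} $x\in\ws$: \kw{assume} $x.\f{ww}\cup\f{others}(x)\subseteq X$ and $(x.\f{old}=\bot$ or $Y\subseteq X)$\\
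16 & $h:=h\vee\f{over}$\\
17 & \kw{for} $x\in\ws$: \{$x.\f{val}:=$ the private value of $x$; \ $x.\f{wr}:=\delta(X,\kappa,\WR)$;\newline
 \hspace*{4mm}$x.\f{ww}:=x.\f{ww}\cup\delta(X,\kappa,\WW)$; \ $x.\f{hw}:=h$; \ $x.\f{lock}:=\f{false}$\}\\
18 & $p.\f{po}:=p.\f{po}\cup\delta(X,\kappa,\PO)$; \ $p.\f{hb}:=h$; \ $\f{open}:=\f{open}-d$
\end{tabular}
\caption{Instrumentation of a process $p$. The private copy and the registers $\kappa,\rs,\ws,X,h,d$ persist from an \textsc{Issue} to its \textsc{Commit}.}
\label{fig:code}
\end{figure}

\subsection{Instrumentation of the Attacker}

\textsc{Freeze}$(x)$ decides that $t$ will fetch the current version of $x$. Every writer of $x$ that commits afterwards is then the target of an $\RW$ edge from $t$. \textsc{Attack} runs $t$ on the frozen versions. Lines 4--5 complete the certificate. Lines 6--7 check that a marked event has an edge to $\isu(t)$.

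\subsection{Instrumentation of the Helpers}

A helper guesses the label $X$ of its transaction. It checks the incoming $\PO$ and $\WR$ edges at the issue, and the incoming $\WW$ and $\RW$ edges at the commit. The code uses the abbreviations
\[
\f{over}=\bigvee_{x\in\ws}(x.\f{hw}\vee x.\f{hr}\vee x.\f{old}\ne\bot),
\qquad
\f{others}(x)=\{q: x.\f{rw}(q)>o(x,q)\},
\]
where $o(x,q)$ is $1$ if $x\in\rs$ and $q\in\delta(X,\kappa,\RW)$, and is $0$ otherwise. Counting up to $2$ lets a transaction discount its own read, which creates no $\RW$ edge to itself.

A transaction that never commits must not contribute to the cycle. Counting all pending transactions would need an unbounded counter in a parameterized program. Line 13 counts only those that switch on a flag $x.\f{hr}$. Each flag is switched on at most once and each variable is frozen at most once, so $\f{open}\le2|\mathbb V|$.

\subsection{Correctness}

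Each transaction of $P$ is copied twice, in lines 2 and 8. The remaining code manipulates copies of the variables and polynomially many bits. Hence $\ins P$ can be built in time polynomial in the sizes of $P$ and of the automaton. The code added to a process refers to no other process.

\begin{theorem}\label{th:main}
Let $S\in\{\SER,\SI,\PC\}$, let $W\supseteq S$ be a regular model, and let $P$ be a program, parameterized or not. Then $P$ is not robust against $W$ relative to $S$ iff $\ins P$ reaches the error state under SC.
\end{theorem}

The proof is in Appendix~\ref{app:main}. The next two statements are proved in Appendix~\ref{app:cx}.

\begin{corollary}\label{cor:cx}
Let $S$ and $W$ be as in Theorem~\ref{th:main}.
\begin{enumerate}
\item[(a)] Robustness of finite-state programs is in PSPACE, even if $W$ is part of the input. It is PSPACE-complete for every fixed pair $S\subsetneq W$.
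\item[(b)] Fix $W$ and a sufficiently large bound on the numbers of variables and registers. Robustness of parameterized finite-state programs is in EXPSPACE. It is EXPSPACE-complete if $S\subsetneq W$ and $W$ excludes lost updates.
\end{enumerate}
\end{corollary}

Both completeness results apply to $(W,S)=(\PSI,\SER)$ and $(\PSI,\SI)$. For the next weaker baselines, no polynomial-time reduction to finite-state SC reachability exists.

\begin{proposition}\label{prop:base}
For each $S\in\{\PSI,\CC\}$ there is a regular $W\supseteq S$ such that robustness of finite-state programs against $W$ relative to $S$ is not primitive recursive. For $S=\PSI$ one can take $W=\CC$.
\end{proposition}

\section{Coarser Notions of Robustness}\label{sec:coarse}

The \emph{history} of a trace is what remains when the orders $<_x$ are deleted. A program is \emph{reads-from robust} against $W$ if each of its $W$-traces has the same history as some $\SER$-trace. It is \emph{view robust} if that $\SER$-trace can always be chosen to have, in addition, the same last writer for every variable. Robustness implies view robustness, which implies reads-from robustness.

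A single trace can be view serializable without being $\SER$-consistent. This cannot happen for a smallest anomaly, unless it contains a lost update.

\begin{theorem}\label{th:view}
Let $W\supseteq\SER$ be a regular model that excludes lost updates. A program is view robust against $W$ iff it is robust against $W$.
\end{theorem}

Theorem~\ref{th:main} and Corollary~\ref{cor:cx} therefore hold for view robustness against $\SI$ and $\PSI$. They have no counterpart once the last writers are forgotten.

\begin{theorem}\label{th:rf}
Let $W\supseteq\SI$ be a model none of whose traces contains $u\,\PO\,v\,\RW\,u$, such as $\SI$, $\PSI$, $\PC$, $\CC$ or $\RA$. Reads-from robustness against $W$ is undecidable for finite-state programs with two processes whose shared variables range over $\{0,1,2\}$.
\end{theorem}

In the proof, a write and a later read of the same value act as a lock. Serial executions become paths in a grid whose obstacles depend on words guessed by the two processes. The obstacles form a closed barrier exactly when the words encode a halting computation. A write skew crosses the barrier in any case.

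The construction also works without transactions. In~\cite{mso}, a thread is a finite transition system labeled by reads and writes together with their values, so a read can wait for a given value.

\begin{corollary}\label{cor:tso}
For such programs, reads-from robustness against TSO and against release/acquire is undecidable.
\end{corollary}

These three statements are proved in Appendices~\ref{app:view} and~\ref{app:rf}.

\section{Related Work}

Reducing robustness to SC reachability by instrumentation goes back to Bouajjani, Derevenetc and Meyer~\cite{bdm}, and was brought to transactions in~\cite{bbe19,bbecc,bbe21}. The idea of searching for a strong execution extended by one weak step is from Burckhardt and Musuvathi~\cite{bm} and Lahav and Margalit~\cite{lm}. Simulating $\PC$ and $\SI$ by splitting transactions is from~\cite{be,bbe21}, and treating consistency models as automata is from~\cite{kater}. Our certificates are of the kind used by Vardi to complement two-way automata~\cite{vardi}. Sufficient conditions for robustness against $\PSI$ are given in~\cite{bg,cg}.

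The closest result is the theorem of Conrado et al.~\cite{meta} that robustness against every prefix-closed memory model definable in Kleene algebra with tests is in PSPACE. Theorem~\ref{th:main} goes beyond it in three ways:
\begin{itemize}
\item it handles transactions with any number of accesses;
\item it is a program transformation that applies to infinite data and to unboundedly many processes, whereas~\cite{meta} builds a finite automaton for given finite sets of values and threads;
\item it allows the baselines $\SI$ and $\PC$, whose own traces may be cyclic.
\end{itemize}
It does not subsume that theorem, whose models may use converse relations and need not make $\DEP$ acyclic. It also does not cover the two non-convergent variants of causal consistency in~\cite{bbecc}, or levels such as read committed, where a transaction can fetch one variable several times.

Vandevoort, Ketsman and Neven~\cite{view}, extending Yannakakis~\cite{yan}, showed that view and conflict robustness coincide for the isolation levels of PostgreSQL. Their workloads are sets of straight-line transactions, any subset of which may run. Theorem~\ref{th:view} allows sessions and data-dependent control flow, where arbitrary subsets need not be executable.

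Conrado and Pavlogiannis~\cite{mso} introduced reads-from robustness and gave an algorithm that either verifies a program or reports that it is not reads-from robust. We know of no earlier result on deciding the property itself. Alur, McMillan and Peled~\cite{amp} proved that sequential consistency of a finite-state memory implementation is undecidable. There the implementation is the input, whereas here the consistency model is fixed and only the client varies. Our proof uses the geometric view of locking~\cite{ypk} and the fact that overlapping locks can force threads to advance together~\cite{kig}. The channel encoding behind Proposition~\ref{prop:base} follows Atig et al.~\cite{abbm}.

\begin{thebibliography}{99}
\bibitem{adya} Adya, A.: Weak Consistency: A Generalized Theory and Optimistic Implementations for Distributed Transactions. Ph.D. thesis, MIT (1999)
\bibitem{amp} Alur, R., McMillan, K., Peled, D.: Model-checking of correctness conditions for concurrent objects. Inf. Comput. 160, 167--188 (2000)
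\bibitem{abbm} Atig, M.F., Bouajjani, A., Burckhardt, S., Musuvathi, M.: On the verification problem for weak memory models. In: POPL (2010)
\bibitem{bbe19} Beillahi, S.M., Bouajjani, A., Enea, C.: Checking robustness against snapshot isolation. In: CAV (2019). arXiv:1905.08406
\bibitem{bbe21} Beillahi, S.M., Bouajjani, A., Enea, C.: Checking robustness between weak transactional consistency models. In: ESOP (2021). arXiv:2101.09032
\bibitem{bbecc} Beillahi, S.M., Bouajjani, A., Enea, C.: Robustness against transactional causal consistency. Log. Methods Comput. Sci. 17(1) (2021)
\bibitem{berenson} Berenson, H., Bernstein, P., Gray, J., Melton, J., O'Neil, E., O'Neil, P.: A critique of ANSI SQL isolation levels. In: SIGMOD (1995)
\bibitem{bg} Bernardi, G., Gotsman, A.: Robustness against consistency models with atomic visibility. In: CONCUR (2016)
\bibitem{be} Biswas, R., Enea, C.: On the complexity of checking transactional consistency. In: OOPSLA (2019)
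\bibitem{bdm} Bouajjani, A., Derevenetc, E., Meyer, R.: Checking and enforcing robustness against TSO. In: ESOP (2013)
\bibitem{bm} Burckhardt, S., Musuvathi, M.: Effective program verification for relaxed memory models. In: CAV (2008)
\bibitem{cbg} Cerone, A., Bernardi, G., Gotsman, A.: A framework for transactional consistency models with atomic visibility. In: CONCUR (2015)
\bibitem{cg} Cerone, A., Gotsman, A.: Analysing snapshot isolation. J. ACM 65(2) (2018)
\bibitem{cgy} Cerone, A., Gotsman, A., Yang, H.: Algebraic laws for weak consistency. In: CONCUR (2017)
\bibitem{mso} Conrado, G.K., Pavlogiannis, A.: An MSO framework for weak-memory verification and robustness. arXiv:2606.20134 (2026)
\bibitem{meta} Conrado, G.K., Spengler, S., Atig, M.F., Pavlogiannis, A.: A unifying metatheorem on weak-memory robustness. arXiv:2611.22663 (2026)
\bibitem{kig} Kahlon, V., Ivan\v{c}i\'c, F., Gupta, A.: Reasoning about threads communicating via locks. In: CAV (2005)
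\bibitem{kater} Kokologiannakis, M., Lahav, O., Vafeiadis, V.: Kater: Automating weak memory model metatheory and consistency checking. In: POPL (2023)
\bibitem{lm} Lahav, O., Margalit, R.: Robustness against release/acquire semantics. In: PLDI (2019)
\bibitem{lipton} Lipton, R.J.: The reachability problem requires exponential space. Tech. Rep. 62, Yale University (1976)
\bibitem{rackoff} Rackoff, C.: The covering and boundedness problems for vector addition systems. Theor. Comput. Sci. 6, 223--231 (1978)
\bibitem{schn} Schnoebelen, P.: Verifying lossy channel systems has nonprimitive recursive complexity. Inf. Process. Lett. 83(5), 251--261 (2002)
\bibitem{sovran} Sovran, Y., Power, R., Aguilera, M.K., Li, J.: Transactional storage for geo-replicated systems. In: SOSP (2011)
\bibitem{view} Vandevoort, B., Ketsman, B., Neven, F.: When view- and conflict-robustness coincide for multiversion concurrency control. Proc. ACM Manag. Data 2(2) (2024)
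\bibitem{vardi} Vardi, M.Y.: A note on the reduction of two-way automata to one-way automata. Inf. Process. Lett. 30(5), 261--264 (1989)
\bibitem{yan} Yannakakis, M.: Serializability by locking. J. ACM 31(2), 227--244 (1984)
\bibitem{ypk} Yannakakis, M., Papadimitriou, C.H., Kung, H.T.: Locking policies: Safety and freedom from deadlock. In: FOCS (1979)
\end{thebibliography}

\appendix

\section{Proofs of Sections~\ref{sec:rob} and~\ref{sec:red}: Characterizing Violations}

\begin{proof}[of Lemma~\ref{lem:sched}]
Take an $S$-schedule. If $u\,\RW\,v$ through $x$, then $v$ is a later writer of $x$ than the last one committed before $\isu(u)$. So $\isu(u)$ precedes $\com(v)$. The other edges of $G_S$ go forward by the definition of a schedule.

Conversely, take a topological order of $G_S$. It respects each process, and it commits the writers of $x$ in the order $<_x$. For $\SI$, the $\WW$ edges also keep these writers from overlapping. The source $\src(u,x)$, unless it is $\f{init}$, commits before $\isu(u)$. Every later writer $v$ commits after $\isu(u)$, because $v=u$ or $u\,\RW\,v$. So the order is an $S$-schedule.

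The second claim is immediate for $\SER$. For $\SI$ and $\PC$, no edge joins two issues. A closed walk in $G_S$ therefore splits into segments of one or two edges that lead from a commit to a commit. These segments correspond exactly to the walks $\DEP\cdot\RW^?$ for $\SI$, and to the walks $(\PO+\WR)\cdot\RW^?+\WW$ for $\PC$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:wit}]
We first show that $t$ has a certificate iff no forbidden walk passes through $t$. By closure under shifts, we need only consider walks that start at $t$. If $\lambda$ is a certificate, induction with~\eqref{eq:cert} shows that $\lambda(v)$ contains every state reached from $I$ on the word of a walk from $t$ to $v$. So no closed walk from $t$ is accepted. Conversely, if none is accepted, these sets of reached states form a certificate. The empty walk causes no problem, since $I\cap F=\emptyset$.

Next, if (a) holds, then $t$ is last in its process and is not a source. So $G-t$ is a trace of $P$, and its four relations are the restrictions of those of $G$.

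Suppose that $P$ is not robust. Take a $W$-trace $G$ that is not $S$-consistent and has as few transactions as possible. As $\DEP$ is acyclic, some $t$ satisfies (a). The trace $G-t$ is $W$-consistent, so minimality gives (b). By Lemma~\ref{lem:sched}, $G_S$ has a cycle, and this cycle must contain an event of $t$. Either $S=\SER$ and $t$ has only one vertex, or $\com(t)$ has no outgoing edge. This gives (c). The $W$-consistency of $G$ gives (d).

Conversely, assume (a)--(d). No forbidden walk avoids $t$, by (b) and $S\subseteq W$. None passes through $t$, by (d). So $G$ is a $W$-trace, and by (c) it is not $S$-consistent. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:red}: Soundness and Completeness}\label{app:main}

Call the \kw{assume} statements in lines 5, 7, 9 and 15 the \emph{tests}. A \emph{scenario} is a run of $\ins P$ with the tests ignored, which ends with \textsc{Attack} and in which every issued transaction commits. We first relate scenarios to traces, and then determine when the tests hold.

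\begin{lemma}\label{lem:scen}
Each scenario defines a pair $(G,t)$ satisfying (a) and (b) of Lemma~\ref{lem:wit}. Every such pair is defined by a scenario, in which $Y$ and the guesses in line 9 may be chosen arbitrarily.
\end{lemma}
\begin{proof}
Given a scenario, order the helpers' writes by their commits. Let the source of each fetch be the last committed writer, or $\f{init}$. This is a trace $H$, since $\DEP$ follows the commit order. The issues and commits form an $S$-schedule of $H$: line 11 ensures this for $\SI$, and atomicity ensures it for $\SER$. Now add the transaction $t$ of line 2, and put it last in $<_x$ for each $x\in\ws(t)$. Its source for $x$ is the last writer committed before \textsc{Freeze}$(x)$, or before \textsc{Attack} if $x$ is not frozen (again $\f{init}$ if there is none). The result satisfies (a) and (b).

Given $(G,t)$, run an $S$-schedule of $G-t$. For $\SI$, line 11 succeeds because writers of a common variable do not overlap. Freeze each $x\in\rs(t)$ just after the commit of $\src(t,x)$, or at the start if that source is $\f{init}$. Finally run $t$ in \textsc{Attack}. At that point $\f{open}=|\rs(t)|$, so line 3 succeeds. By (a), $t$ is last in $<_x$ for $x\in\ws(t)$, so the scenario defines $(G,t)$. \qed
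\end{proof}

In a scenario, line 3 forces $t$ to fetch every frozen variable. Hence, for helper transactions $u$ and $v$:
\begin{enumerate}
\item[(E1)] $u\,\RW\,v$ iff $u\ne v$, $\rs(u)\cap\ws(v)\ne\emptyset$, and $\isu(u)$ precedes $\com(v)$;
\item[(E2)] $t\,\RW\,v$ iff some $x\in\ws(v)$ is frozen before $\com(v)$;
\item[(E3)] $u\,\RW\,t$ iff $\rs(u)\cap\ws(t)\ne\emptyset$, and $u\,\WW\,t$ iff $\ws(u)\cap\ws(t)\ne\emptyset$.
\end{enumerate}

\begin{lemma}\label{lem:lab}
If the tests in lines 5, 9 and 15 hold in a scenario, then $t$ has a certificate. Conversely, let $\lambda$ be a certificate for $t$. These tests hold if each helper transaction $u$ guesses $\lambda(u)$ and $Y=\delta(\lambda(t),\kappa(t),\RW)$.
\end{lemma}
\begin{proof}
Label each transaction by its set $X$. Lines 14, 17 and 18 give the fields $\f{po}$, $\f{wr}$, $\f{ww}$ and $\f{rw}$ the meanings stated in Section~\ref{sec:red}.

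Let $v$ be a helper transaction. Line 9 is condition~\eqref{eq:cert} for the $\PO$ and $\WR$ edges into $v$. For $o\in\{0,1\}$ we have $\min(2,c)>o$ iff $c>o$. So at $\com(v)$, the set $\f{others}(x)$ consists of the states carried by $\RW$ from the issued transactions other than $v$ that fetch $x$. By (E1), the first half of line 15 is thus~\eqref{eq:cert} for the $\WW$ and $\RW$ edges from helpers into $v$. By (E2), the second half says that the label of $v$ contains $Y$ whenever $t\,\RW\,v$. By (E3), line 4 computes the least label for $t$ that contains $I$ and satisfies~\eqref{eq:cert} on all edges into $t$.

If the tests hold, line 5 shows that this label avoids $F$ and that the edges leaving $t$ carry a subset of $Y$. The labels then form a certificate. Conversely, with the stated choices, lines 9 and 15 are instances of~\eqref{eq:cert}. Line 4 computes a subset of $\lambda(t)$, so line 5 holds too. \qed
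\end{proof}

\begin{lemma}\label{lem:mark}
In a scenario, the test in line 7 holds iff $G_S$ has a cycle through $\isu(t)$.
\end{lemma}
\begin{proof}
The helpers run in a topological order of $(G-t)_S$. So an event is marked iff it has an edge from $\isu(t)$ or from an earlier marked event. We show by induction along the run that the flags $\f{hb}$, $\f{hw}$ and $\f{hr}$ have their stated meanings, and that $h$ is the mark of the current event after lines 12 and 16.

Successive commits of one process are joined by paths in $(G-t)_S$. So are successive commits of writers of one variable. Hence one of these commits is marked iff the last one is.

At $\isu(v)$, line 10 therefore accounts exactly for the incoming $\PO$ and $\WR$ edges. For $\PC$ there are no others. For $\SI$, line 11 adds the $\WW$ edges. For $\SER$, line 12 adds the $\WW$ edges and, by (E1) and (E2), the $\RW$ edges.

At $\com(v)$, the old value of $h$ accounts for $\isu(v)$. The three disjuncts of $\f{over}$ account for $\WW$ edges, $\RW$ edges from helpers, and $\RW$ edges from $t$. They introduce no false mark. A marked $\WW$ predecessor always has a path to $\com(v)$, and if $v$ itself set $x.\f{hr}$, then $h$ was already true. Lines 14, 17 and 18 update the flags accordingly, which completes the induction.

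A cycle through $\isu(t)$ exists iff some marked event has an edge to $\isu(t)$. The edges into $\isu(t)$ come from $\PO$ and $\WR$, from $\WW$ if $S\ne\PC$, and from $\RW$ if $S=\SER$. By (E3), line 6 inspects exactly these. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
The instrumentation commutes with copying processes, so it suffices to treat one instance.

\head{Soundness.}
Take a run that reaches the error. At line 3, $\f{open}$ equals the number of frozen variables plus the sum of $d$ over the pending transactions. It also equals the number of frozen variables in $\rs(t)$. So every pending transaction has $d=0$, and its \textsc{Issue} changed no flag $x.\f{hr}$. Its only shared effects were to take locks and to increase counts $x.\f{rw}(q)$. Its process has since done nothing but \textsc{Freeze} steps.

Delete these \textsc{Issue} steps. Fewer locks are held, and the sets $\f{others}(x)$ and the set in line 4 can only shrink. All other values used by the remaining steps are unchanged. Every \kw{assume} therefore still holds, and we have a scenario that passes all tests. Lemmas~\ref{lem:scen}--\ref{lem:mark} give (a)--(d) of Lemma~\ref{lem:wit}, so $P$ is not robust.

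\head{Completeness.}
If $P$ is not robust, take $(G,t)$ and a certificate from Lemma~\ref{lem:wit}. Take the scenario of Lemma~\ref{lem:scen}, with the choices of Lemma~\ref{lem:lab}. By Lemmas~\ref{lem:lab} and~\ref{lem:mark} it passes all tests. It is thus a run of $\ins P$ that reaches the error. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:red}: Complexity}\label{app:cx}

We use two published results. Control-state reachability in vector addition systems with states (VASS) is in EXPSPACE~\cite{rackoff}, and is EXPSPACE-hard even when counters start at $0$ and each transition changes one counter by $\pm1$~\cite{lipton}. Control-state reachability in finite automata with one lossy FIFO channel is not primitive recursive~\cite{schn}.

For regular models $S\subsetneq W$, fix a $W$-trace $G_0$ that is not $S$-consistent. Consistency depends only on types and relations. We may therefore take $G_0$ to be a trace of a fixed loop-free program $P_0$ that uses only the value $0$.

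\begin{lemma}\label{lem:guard}
Let $P_1$ be robust against $W$ relative to $S$. Let $z$ be a variable of $P_1$ and $g$ a value other than its initial one, such that in every $W$-trace only the last writer of $z$ can write $g$. Add to $P_1$ the processes of $P_0$, on fresh variables, and make each added transaction first fetch $z$ and assume that it equals $g$. The resulting program is not robust iff some $W$-trace of $P_1$ writes $g$ to $z$.
\end{lemma}
\begin{proof}
A $W$-trace of the new program restricts to a $W$-trace of $P_1$. If none of the latter writes $g$, then no added transaction commits, and the program is robust. Otherwise, let $G_1$ be one that does. Add $G_0$ to it, with $z$ fetched from its last writer. No edge leads from $G_0$ to $G_1$, so each closed walk lies within one of them. The union is therefore $W$-consistent and not $S$-consistent. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:cx}]
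(a) Configurations of $\ins P$ have polynomial size, which gives the upper bound. For hardness, start each transaction of $P_0$ with a computation on registers that terminates iff a given linear bounded automaton accepts its input. If it accepts, $G_0$ is a trace. If not, only the empty trace remains.

(b) Under the stated bounds, $\ins P$ has polynomially many shared states and local states, and the effect of each routine can be computed in polynomial time. Counting the processes in each local state gives a VASS of polynomial size, and hence the upper bound.

For hardness, take a VASS whose target state $g$ is not initial and has no outgoing transition. In $P_1$, the variable $z$ holds the control state. Each process is either idle or represents one unit of one counter. A transition is a transaction that fetches $z$, checks the source state and writes the next state. An increment turns an idle process into a unit, and a decrement does the reverse. Since $W$ excludes lost updates and $\DEP$ is acyclic, each transaction in a $W$-trace fetches $z$ from its immediate $<_z$-predecessor, and all edges follow $<_z$. So the $W$-traces are $\SER$-consistent and describe exactly the runs of the VASS. Now apply Lemma~\ref{lem:guard}. \qed
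\end{proof}

\begin{proof}[of Proposition~\ref{prop:base}]
For $S=\PSI$ let $W=\CC$. For $S=\CC$ let $W$ forbid $(\PO+\WR+\WR\cdot\PO)\cdot\RW$. In both cases $S\subsetneq W$. The witnesses are, respectively, a lost update and a cycle $\WR\cdot\WR\cdot\RW$ on three processes. Both choices of $W$ forbid $\WR\cdot\PO\cdot\RW$. Their traces are therefore \emph{monotone}: the successive sources of one process for a variable $x$ never decrease in $<_x$.

Given a lossy channel system, let $P_1$ have processes $p$ and $q$, with one access per transaction. The variables $x$ and $y$ initially hold a separator $\#$. Process $p$ simulates the control. It sends $a$ by writing $a$ and then $\#$ to $x$. It receives $a$ by reading $a$ and then $\#$ from $y$. At the target state it writes $g$ to $z$ and stops. Process $q$ repeatedly reads a letter and then $\#$ from $x$, and writes the same two values to $y$.

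Values read alternate between letters and $\#$, so in a monotone trace the sources strictly increase. The received letters thus form a subsequence of the sent ones. Each is sent before it is received, as $\DEP$ is acyclic. So $p$ follows a run of the channel system. Conversely, every such run gives a monotone trace, in which $q$ copies each letter as soon as it is sent.

Every monotone trace of $P_1$ is $\PSI$-consistent. Indeed, suppose that $w\,\DEP^+\,u\,\RW\,w$, where $w$ writes $x$ and $\src(u,x)<_xw$. The case of $y$ is symmetric. The path from $w$ to $u$ passes from $p$ to $q$ along some edge $w'\,\WR\,u'$ on $x$. By acyclicity, $w\le_xw'$, and $u'$ equals or precedes $u$ in $q$. Monotonicity gives $w'\le_x\src(u,x)$, a contradiction.

So the $W$-traces and the $S$-traces of $P_1$ are both exactly its monotone traces, and Lemma~\ref{lem:guard} applies. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:coarse}: View Robustness}\label{app:view}

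\begin{proof}[of Theorem~\ref{th:view}]
Suppose that $P$ is view robust but not robust. Take a $W$-trace $G$ with a cycle and with as few transactions as possible. Let $G'$ be a $\SER$-trace with the same history and the same last writers. Let $t$ be the last transaction in a $\SER$-schedule of $G'$.

No $\PO$ or $\WR$ edge leaves $t$, and $t$ is the last writer of every variable it writes. These facts transfer from $G'$ to $G$, so no $\DEP$ edge leaves $t$ in $G$. Then $G-t$ is a $W$-trace of $P$, and by minimality it is acyclic. The cycle of $G$ must therefore contain an edge $t\,\RW\,v$, say through $x$.

If $t$ did not write $x$, then $\src(t,x)$ would be the greatest element of $<_x$ in $G'$, and hence in $G$. This contradicts $\src(t,x)<_xv$. So $t$ writes $x$ and is its last writer. Then $t\,\RW\,v\,\WW\,t$ in $G$, which $W$ excludes. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:coarse}: Undecidability}\label{app:rf}

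\subsection{Serial Executions as Paths}

Let $A$ and $B$ be finite alphabets and let $\Phi\subseteq A\times B$. Consider an infinite word $\alpha=a_0a_1\cdots$ over $A$ and a finite word $\beta=b_0\cdots b_\ell$ over $B$. We assume that consecutive letters differ and that $(a_0,b_0)\notin\Phi$. The cell $(i,j)$, in column $i$ and row $j$, is \emph{blocked} if $(a_i,b_j)\in\Phi$, and \emph{free} otherwise. A \emph{free path} starts at $(0,0)$, moves one cell right or up at each step, and visits only free cells.

The program has a variable $z_{ab}$, initially $0$, for each $(a,b)\in\Phi$. Process 1 guesses $\alpha$ letter by letter. For $i\ge1$, its $i$-th transaction writes $1$ to every variable of the form $z_{a_ib}$. It then reads every variable of the form $z_{a_{i-1}b}$ and assumes that the value is $1$, or $0$ if $i=1$. Process 2 does the same with $\beta$, the variables $z_{ab_j}$, and the value $2$.

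In a $W$-trace, the first transaction of a process fetches from $\f{init}$, since nobody writes $0$. Every other transaction fetches from its own process, since the value identifies the writer. The source cannot be a later transaction, as $\DEP$ is acyclic. It cannot be earlier than the immediate predecessor, as that would give a cycle $\PO\cdot\RW$. So the history is determined by $\alpha$, $\beta$ and the numbers $M$ and $N\le\ell$ of transactions run by the two processes. We denote it by $H_{M,N}$, and call it \emph{serializable} if it is the history of a $\SER$-trace.

\begin{lemma}\label{lem:path}
(a) If a free path reaches row $\ell$, then every $H_{M,N}$ is serializable.
(b) If $H_{M,N}$ is serializable and $M,N\ge1$, then a free path reaches column $M-1$ or row $N-1$.
\end{lemma}
\begin{proof}
Identify a serial order with a path, where a transaction of process 1 moves right and a transaction of process 2 moves up.

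(a) Follow the free path until it first meets column $M$ or row $N$. Then run the remaining transactions of the unfinished process. A read can miss its intended source only if the other process overwrites the variable in between, and such a move enters a blocked cell. No move of the first phase does so. In the second phase, the process that stands still has no reads left.

(b) Suppose that the serial order visits a blocked cell $(i,j)$ with $i<M$ and $j<N$. Each process will read $z_{a_ib_j}$ in its next transaction, before writing that variable again. They expect different values, since $(i,j)\ne(0,0)$. So the current value is wrong for one of them. The other process never writes the value that this one expects, and the read fails. Hence all visited cells with $i<M$ and $j<N$ are free. The last of them lies in column $M-1$ or row $N-1$. \qed
\end{proof}

\subsection{Encoding a Computation}

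Take a deterministic Turing machine that starts on a blank tape and never moves left of its first cell. We use the usual encoding of configurations over an alphabet $\Gamma$, where a function $f:\Gamma^3\to\Gamma$ gives the next content of a cell from that cell and its two neighbors. The alphabet contains distinct symbols $\#$ (separator), $\Box$ (blank), $\mathtt s$ (the initial head) and $\mathtt h$ (a halted head). Separators never change, and a head that moves onto one disappears. For $n\ge3$ define an infinite word $w$ by
\[
w_1\cdots w_{n+1}=\#\,\mathtt s\,\Box^{n-2}\,\#,
\qquad
w_{j+n}=f(w_{j-1},w_j,w_{j+1})\quad(j\ge2).
\]
It lists the successive configurations on $n-1$ cells. If the machine halts, then $\mathtt h$ occurs in $w$ for all large $n$. Otherwise it occurs for no $n$.

\head{The words.}
Process 1 guesses a number $n\equiv6\pmod9$ and a word $\sigma_1\sigma_2\cdots\in\Gamma^\omega$ that starts with $\#\,\mathtt s\,\Box^{n-2}\,\#$. The letter $a_i$ records $i\bmod9$, whether $i\le n$, whether $i\in\{2,3,n\}$, and, for $i\ge2$, the triple $(\sigma_{i-1},\sigma_i,\sigma_{i+1})$.

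Process 2 guesses $m\ge2$ and $\tau_2,\dots,\tau_m\in\Gamma$ with $\tau_m=\mathtt h$, and we set $\ell=m+2$. The letter $b_j$ records $j\bmod9$ and which of the cases $j=0$, $j=1$, $2\le j\le m$, $j=m+1$, $j=m+2$ holds. In the third case it also records $\tau_j$.

Finite automata generate exactly the prefixes of these words. They do not store $n$ or $m$, but guess when these positions are reached. So both processes are finite-state.

\head{The obstacles.}
Let $\Delta=(i-j)\bmod9$. The cell $(i,j)$ is blocked exactly in the following cases:
\begin{itemize}
\item $j=0$ and $i>n$;
\item $j=1$ and $i\notin\{2,3,n\}$;
\item $2\le j\le m$ and $\Delta=3$;
\item $2\le j\le m$, $i\ge2$, $\Delta=0$ and $\tau_j=f(\sigma_{i-1},\sigma_i,\sigma_{i+1})$;
\item $2\le j\le m$, $i\ge2$, $\Delta=6$ and $\tau_j=\sigma_i$;
\item $j=m+1$ and $\Delta\in\{0,1,3,4\}$.
\end{itemize}
These conditions depend only on $a_i$ and $b_j$, so they define $\Phi$.

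Call $(\alpha,\beta)$ \emph{correct} if $f(\sigma_{j-1},\sigma_j,\sigma_{j+1})=\tau_j=\sigma_{j+n}$ for all $2\le j\le m$. In that case induction gives $\sigma_k=w_k$ for $k\le m+n$, so $w_{m+n}=\mathtt h$. Conversely, if $w_{m+n}=\mathtt h$, then $\sigma=w$ and $\tau_j=w_{j+n}$ give a correct pair. Thus a correct pair exists iff the machine halts.

\begin{lemma}\label{lem:wall}
If $(\alpha,\beta)$ is correct, then no free path reaches row $m+1$ or column $m+n$. Otherwise, some free path reaches row $m+2$.
\end{lemma}
\begin{proof}
Call $i-j$ the \emph{diagonal} of $(i,j)$. Each move changes it by one.

Let the pair be correct. In rows $2,\dots,m$, the diagonals $0$, $3$, $n-3$ and $n$ are entirely blocked. A free path visits row $1$ only on the diagonals $1$, $2$ and $n-1$. In rows $2,\dots,m$ it therefore stays on the diagonals $1$, $2$, $n-2$ and $n-1$. A move up from row $m$ would give $\Delta\in\{0,1,3,4\}$, and such cells are blocked. So the path stays in rows at most $m$ and columns at most $m+n-1$.

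Now let the pair be incorrect. In rows $2,\dots,m$, a diagonal that is not a multiple of $3$ is free. Two adjacent diagonals of this kind can be climbed by alternating moves. Those with $\Delta\in\{7,8\}$ are also free in row $m+1$, and row $m+2$ is entirely free.

If $\tau_j\ne f(\sigma_{j-1},\sigma_j,\sigma_{j+1})$, then $(j,j)$ is free. Go to $(2,0)$ and $(2,1)$. Climb the diagonals $1$ and $2$, which are also free in row $1$, to $(j,j-1)$. Move up twice, and climb the diagonals $-1$ and $-2$ to the top.

If $\tau_j\ne\sigma_{j+n}$, then $(j+n,j)$ is free. Go to $(n,0)$, $(n,1)$ and $(n,2)$. Climb the diagonals $n-2$ and $n-1$ to $(j+n-1,j)$. Move right twice, and climb the diagonals $n+1$ and $n+2$ to the top. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:rf}]
If the machine does not halt, no pair is correct. By Lemmas~\ref{lem:wall} and~\ref{lem:path}(a), the history of every $W$-trace is serializable.

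If it halts, take a correct pair, $M=m+n+1$ and $N=m+2$. By Lemmas~\ref{lem:wall} and~\ref{lem:path}(b), $H_{M,N}$ is not serializable. We show that it is the history of an $\SI$-trace, and hence of a $W$-trace.

Run serially along the free path that goes to $(2,0)$ and $(2,1)$ and climbs the diagonals $1$ and $2$ to $(m+2,m)$. Issue the next transaction of each process, and then commit both. Their reads succeed, because no blocked cell was entered before the issues. The new cell $(m+3,m+1)$ has $\Delta=2$ and is free. So the two write sets are disjoint. This means that $\SI$ allows the overlap, and that neither transaction overwrites a value that the other process reads next. Now run the last transaction of process 2, which writes nothing. Finally run the remaining transactions of process 1.

The program is therefore reads-from robust iff the machine does not halt. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:tso}]
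Remove \texttt{begin} and \texttt{commit}, so that each transaction becomes a block of writes followed by waiting reads. Variables have no initial values in~\cite{mso}. We therefore add a third thread that writes $0$ to each of them and then sets a flag, for which the other two threads first wait. Both models forbid a thread to read its own later writes, or its own writes that it has overwritten. So every read has the same source as before.

Suppose that the machine does not halt, and take any execution. Extend it so that the third thread finishes and the other two stop at the end of a block. Lemma~\ref{lem:path}(a) gives an SC execution with these events and sources. None of the added events is the source of an original read, so deleting them leaves an SC execution with the original history.

Suppose that it halts. The proof of Lemma~\ref{lem:path}(b) applies to SC interleavings, if the move of a block is placed between its writes and its reads. So the history $H_{M,N}$ above is not that of an SC execution. It is possible under TSO, where the two threads can keep all their writes in their store buffers until both have finished. It is then also possible under the weaker release/acquire model. \qed
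\end{proof}

\end{document}
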